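\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{Lovelock's Theorem for Natural Divergence-free Tensors of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $T^{ab}$ be a natural, symmetric, divergence-free tensor of any finite order in a Lorentzian metric, analytic near the flat metric and containing the Einstein term. Suppose that, for minimally coupled scalar matter, the equations $T^{ab}=\Theta^{ab}$ have no more degrees of freedom than the Einstein equations. We prove that in dimension four $T^{ab}$ is then a linear combination of the Einstein tensor and the metric. No Lagrangian is assumed. In higher dimensions we obtain exactly Lovelock's tensors, provided that $T^{ab}$ is variational or leaves the characteristics of matter unchanged. Thus a count of degrees of freedom can replace the restriction to second order in the theorems of Cartan, Vermeil, Weyl and Lovelock.
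\end{abstract}

\section{Introduction and main results}

The left-hand side of the Einstein equations is a natural tensor whose covariant divergence vanishes identically. The first property expresses general covariance, and the second allows the equations to be coupled to matter. Cartan \cite{Ca}, Vermeil \cite{Ve} and Weyl \cite{We} showed that these properties determine the equations, up to two constants, among quasi-linear systems of second order. Lovelock \cite{Lo} removed the assumption of quasi-linearity and found all second order examples in every dimension. Takens \cite{Ta} asked whether the two properties force the existence of a variational principle, and Anderson and Pohjanpelto \cite{AP} proved that they do for equations of third order. See \cite{DP} for a later account of this problem.

All of these theorems bound the order of the equations. Some further condition is certainly needed to single out the Einstein equations, since the Euler--Lagrange expression of any natural Lagrangian has both properties. The reason usually given for stopping at second order is that higher derivatives bring additional degrees of freedom. In general they need not, as the degenerate scalar-tensor theories of \cite{LN} show. One is thus led to the following question.

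\begin{quote}\it
Let $T^{ab}$ be natural and divergence-free, of arbitrary order. Suppose that the equations $T^{ab}=\Theta^{ab}$ have no more degrees of freedom than the Einstein equations with the same matter. Must $T^{ab}$ be one of Lovelock's tensors?
\end{quote}

The closest earlier work is that of Crisostomi, Noui, Charmousis and Langlois \cite{CNCL}. They count the degrees of freedom in vacuum for four-dimensional Lagrangians containing at most second derivatives of the metric. They treat the Lagrangians whose Hessian with respect to the second time derivatives vanishes, and a class for which it has rank one, and they find no new theory with two degrees of freedom. Other substitutes for the order restriction are the Regge bound on four-graviton amplitudes of \cite{CG} and the condition on the trace of the equations in \cite{Mu}. The idea that coupling to matter can expose modes hidden by a degeneracy is taken from the scalar-tensor literature, in particular from \cite{DG}.

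To state our results, let $g_{ab}$ be a Lorentzian metric on an open subset of $\mathbb R^m$, $m\ge4$, and let
\[
T^{ab}=T^{(ab)}(g_{cd},g_{cd,i_1},\dots,g_{cd,i_1\cdots i_\ell}).
\]
As in \cite{AP}, $T$ is \emph{natural} if it transforms as a tensor density under all vector fields, and \emph{divergence-free} if
\begin{equation}\label{eq:div}
D_bT^{ab}+\Gamma^a_{bc}T^{bc}=0 .
\end{equation}
It is \emph{locally variational} if its linearization $T'_g$ is formally self-adjoint for every $g$. The \emph{Lovelock tensors} are the linear combinations of the densities
\begin{equation}\label{eq:lovelock}
\sqrt{|g|}\,g^{bc}\,\delta^{a\,i_1\cdots i_{2l}}_{c\,j_1\cdots j_{2l}}\,
R^{j_1j_2}{}_{i_1i_2}\cdots R^{j_{2l-1}j_{2l}}{}_{i_{2l-1}i_{2l}},\qquad 0\le 2l<m .
\end{equation}

We call a natural divergence-free $T$ \emph{admissible} if it is real analytic near the jet of the Minkowski metric $\eta$, and if the terms of its Taylor series that contain two derivatives in all form a nonzero multiple of the Einstein tensor density. When $m$ is odd we also require that $T$ be equivariant under $x\mapsto -x$, so that it does not depend on an orientation. For example, the Euler--Lagrange expression of $\sqrt{|g|}\,(R-2\Lambda+F)$ is admissible whenever $F$ is an analytic scalar invariant of the curvature and finitely many of its covariant derivatives that vanishes to second order at zero.

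For matter we take $m$ minimally coupled scalar fields with a Lagrangian
\[
\sqrt{|g|}\,F(\phi^I,\,g^{ab}\phi^I_{,a}\phi^J_{,b})
\]
and with independent differentials. This class contains the relativistic elastic media \cite{BS}. When the $\phi^I$ are used as coordinates, the matter Lagrangian becomes an arbitrary function $U(x,g)$, which we take to be analytic and call a \emph{medium}. The field equations are then
\begin{equation}\label{eq:coupled}
T^{ab}=\frac{\partial U}{\partial g_{ab}} .
\end{equation}
The equations for the $\phi^I$ follow from \eqref{eq:div}, and no coordinate freedom remains. The linearization of \eqref{eq:coupled} at an analytic solution $g$ is the square matrix of differential operators
\begin{equation}\label{eq:A}
A=T'_g-\mu,\qquad \mu=\frac{\partial^2U}{\partial g\,\partial g}.
\end{equation}

Such a matrix has a characteristic determinant $\det A$ \cite{Hu,SK}, whose definition we recall in section~\ref{S:prelim}. It is a homogeneous polynomial in a covector $\xi$, and it takes into account all cancellations among the highest derivatives. Its degree is the number of arbitrary functions of $m-1$ variables in the general solution, that is, twice the number of degrees of freedom; compare \cite{Se}.

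Write $K\zeta=\cL_\zeta g$. The second order operator $K^*AK$ is the linearization of the matter equations in the fixed metric $g$. We denote the determinant of its second order symbol by $\chi_U$. For the Einstein equations with $\chi_U\neq0$, the polynomial $\det A$ is a multiple of $\chi_U\,(g^{ab}\xi_a\xi_b)^{m(m-3)/2}$ and has degree $m(m-1)$. Accordingly, we say that $T$ has \emph{no extra degrees of freedom} if there is a neighborhood $\cN$ of the jet of $\eta$ such that
\begin{equation}\label{eq:dof}
\deg\det A\le m(m-1)
\end{equation}
for every medium and every analytic solution of \eqref{eq:coupled} with jets in $\cN$.

Our main results are the following. Their conclusions hold near the jet of $\eta$, and hence on any connected domain of analyticity containing it.

\begin{theorem}\label{T:four}
Let $m=4$. An admissible tensor $T$, of any order, has no extra degrees of freedom if and only if
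\[
T^{ab}=\sqrt{|g|}\,\big(\alpha(R^{ab}-\tfrac12Rg^{ab})+\beta g^{ab}\big)
\]
for constants $\alpha\ne0$ and $\beta$.
\end{theorem}

\begin{theorem}\label{T:all}
Let $m\ge5$. For an admissible tensor $T$, of any order, the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is a Lovelock tensor.
\item[(b)] $T$ has no extra degrees of freedom and is locally variational.
\item[(c)] $T$ has no extra degrees of freedom, and $\chi_U$ divides $\det A$ for all solutions with jets in $\cN$ and $\chi_U\neq0$.
\end{enumerate}
\end{theorem}

The last condition in (c) says that the characteristics of the matter equations remain characteristics of the coupled system. In Theorem~\ref{T:four} and in (c) the variational principle is a conclusion, as in Takens' problem, and it is obtained with no bound on the order.

Matter cannot be left out of the hypothesis. If $C$ is the Weyl tensor, the map $g\mapsto\tilde g=(1+|C|^2)g$ has a natural inverse near the flat metric, because $|\tilde C|^2=|C|^2/(1+|C|^2)^2$. The Einstein--Hilbert Lagrangian of $\tilde g$ therefore gives equations of higher order for $g$ whose vacuum solutions correspond bijectively to those of Einstein's equations.

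In section~\ref{S:prelim} we collect the facts we need about symbols and determinants. In section~\ref{S:symbols} we show that the symbol of a natural divergence-free tensor of order three or four cannot have certain degeneracies. In section~\ref{S:proof} we show by a Newton polygon argument that \eqref{eq:dof} would force one of these degeneracies on any tensor of order greater than two, however high that order is. Section~\ref{S:disc} lists some remaining problems.

\section{Preliminaries}\label{S:prelim}

We use two published theorems.

\begin{theorem}[Lovelock \cite{Lo}]\label{T:Lo}
A natural, symmetric, divergence-free tensor density of second order is a Lovelock tensor.
\end{theorem}

An orientation adds no examples here. The coefficient tensor of the term of degree $l$ in the curvature has the symmetry type with two columns of length $2l+1$, and this representation has at most one invariant also for the special orthogonal group.

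\begin{theorem}[Anderson and Pohjanpelto \cite{AP}]\label{T:AP}
A natural, symmetric, divergence-free tensor density of third order is locally variational.
\end{theorem}

Write $g^{(s)}$ for the collection of $s$th derivatives of the metric, and give these variables \emph{weight} $s$. Expanding an admissible tensor in powers of $g^{(1)},\dots,g^{(\ell)}$, we get
\[
T=T_0+T_1+T_2+\cdots,
\]
where $T_w$ is a polynomial of weight $w$ in these variables. Naturality, the identity \eqref{eq:div} and self-adjointness are all compatible with the weights. So each $T_w$ is natural and divergence-free, and it is locally variational if $T$ is. Moreover $T_w=0$ for odd $w$. For odd $m$ this is part of admissibility. For even $m$ it holds because a polynomial that is equivariant under the Lorentz algebra is equivariant under $SO(m,\mathbb C)$, which contains $-1$.

A jet is \emph{normal} if $g=\eta$ and $g^{(1)}=0$. Natural quantities are determined by their values at normal jets. Let $V$ be the space of covectors at a point and let $\cS=S^2V$, with symmetric products written by juxtaposition. For $\xi\neq0$ put
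\[
\cS_\xi=\cS/\xi V=S^2(V/\xi),\qquad d=\dim\cS_\xi=\tfrac12m(m-1).
\]
For $h\in\cS$, let $\partial^s_{\xi,h}$ denote differentiation with respect to $g^{(s)}$ in the direction $g_{ab,i_1\cdots i_s}=h_{ab}\xi_{i_1}\cdots\xi_{i_s}$. These directions span all variations of $g^{(s)}$.

A linear form on $\cS$ that depends polynomially on $\xi$ is \emph{transverse} if it vanishes on $\xi V$. A bilinear form is transverse if it is so in each argument. If $F$ is a tensor of order $s\geq2$, then $\partial^s_{\xi,h}F$ is transverse in $h$. The following facts are classical; see also \cite[section 4]{AP}.

\begin{lemma}\label{L:transverse}
A transverse linear form of degree at most one in $\xi$ is zero. One of degree two is a linear function of the linearized curvature tensor of $(\xi,h)$, so its value at $h=e^2$ depends only on $\xi\wedge e$. A transverse bilinear form of degree two is symmetric.
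\end{lemma}

\begin{proof}
Degree zero is clear. In degree one the coefficients $Y^{ab,i}$ are symmetric in $a,b$ and skew in $b,i$, so they vanish. In degree two the condition is the cyclic identity $Y^{a(b,ij)}=0$. This identity characterizes curvature tensors and implies $Y^{ab,ij}=Y^{ij,ab}$. Applying the last relation to both arguments of a bilinear form gives the final claim.
\end{proof}

We normalize $T$ so that the symbol of $T_2$ at a normal jet is
\begin{equation}\label{eq:G}
G(\xi)(h,k)=|\xi|^2(\tr hk-\tr h\tr k)-2\,h\xi\cdot k\xi+\tr h\,k(\xi,\xi)+\tr k\,h(\xi,\xi).
\end{equation}
This form is transverse, and we also view it as a map $\cS\to\cS^*$. It has the following standard properties.
\begin{enumerate}
\item[(G1)] If $\xi$ is not null, then $G=|\xi|^2(\tr hk-\tr h\tr k)$ on $\cS_\xi\cong S^2(\xi^\perp)$. This is nondegenerate, and for timelike $\xi$ it has Lorentzian signature.
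\item[(G2)] Fix a timelike covector. For $\xi$ near the real null cone, let $\cP_\xi$ be the space of trace-free tensors orthogonal to this covector and to $\xi$. On $\cS_\xi$, the form $G$ is the direct sum of a nondegenerate block and of $|\xi|^2$ times the positive definite form $\tr hk$ on $\cP_\xi$. In particular, for null $\xi$ the space $\cP_\xi$ is the kernel of $G$ in $\cS_\xi$.
\item[(G3)] If $\xi$ and $p$ span a nondegenerate plane, then
\[
\begin{aligned}
G(\xi)(p^2,k)&=-|\xi\wedge p|^2\,\tr\big(k|_{\langle\xi,p\rangle^\perp}\big),\\
G(\xi)(p\zeta,p\zeta')&=\tfrac12(\xi\wedge p\wedge\zeta)\cdot(\xi\wedge p\wedge\zeta').
\end{aligned}
\]
\end{enumerate}

We also use the division property of the Koszul complex \cite[Theorem 17.4]{Ei}. If the coefficients of a polynomial $1$-form $\tau$ generate an ideal of codimension greater than $j$, then every polynomial $j$-form $\omega$ with $\tau\wedge\omega=0$ is of the form $\tau\wedge Z$ with $Z$ polynomial.

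We turn to determinants. Linear differential operators with meromorphic coefficients form a ring with a skew field of fractions, to which the principal symbol extends multiplicatively. Given a square matrix $A$ of operators, bring it to triangular form over this field by adding multiples of rows to other rows. Then $\det A$ is the product of the principal symbols of the diagonal entries. By Dieudonn\'e's theory \cite{Di} it is well defined and multiplicative, and it is unchanged by an extension of the coefficient field. If all entries have order at most $r$ and the matrix of symbols of order $r$ is invertible, then $\det A$ is the determinant of that matrix.

Now let the coefficients be meromorphic in $x$ and in a parameter $t$, or in a root of $t$. Fix $\delta>0$. Assign to a coefficient its order of vanishing at $t=0$, and to each $\partial/\partial x^i$ the valuation $-\delta$. Let $\sigma_\delta(a)$ be the part of lowest valuation of an operator $a$, with $\partial/\partial x^i$ replaced by $\xi_i$. Commutators raise the valuation by at least $\delta$, so $\sigma_\delta$ is multiplicative. It therefore defines a determinant $\det_\delta A$ with the same formal properties.

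\begin{lemma}\label{L:newton}
Suppose that $\det A\ne0$. Then $\det A$ and $\det_\delta A$ are polynomials in $\xi$, and $\deg\det_\delta A\le\deg\det A$. If the degrees are equal, then the part of highest degree of $\det_\delta A$ is the leading term of $\det A$ as $t\to0$.
\end{lemma}

\begin{proof}
Fix $i$, and regard the entries of $A$ as polynomials in $\partial/\partial x^i$ over the skew field generated by the coefficients and the other derivations. Euclid's algorithm makes $A$ triangular within this polynomial ring. Hence both determinants are polynomial in $\xi_i$. As $i$ is arbitrary, they are polynomial in $\xi$.

Write the product of the diagonal entries as $b^{-1}a$, with scalar differential operators $a$ and $b$. Then $\det_\delta A=\sigma_\delta(a)/\sigma_\delta(b)$ for every $\delta$. Except at finitely many values of $\delta$, the symbol $\sigma_\delta(a)$ is homogeneous in $\xi$ and locally constant in $\delta$. At an exceptional value, its parts of lowest and highest degree are its values just before and just after. For large $\delta$ it is the leading term in $t$ of the principal symbol of $a$. These statements are multiplicative, so they hold for $\det_\delta A$. Since $\det_\delta A$ is a polynomial, its value after an exceptional $\delta$ either equals the value before or has larger degree. Both claims follow.
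\end{proof}

\section{Conservation laws and principal symbols}\label{S:symbols}

Throughout this section $T$ is a natural, symmetric, divergence-free tensor density of order at most $r$, where $r\ge2$. We assume that it is polynomial in the derivatives of the metric and of even weight. Its symbol of order $r$ is the bilinear form
\[
M(\xi)(k,h)=k_{ab}\,\partial^r_{\xi,h}T^{ab}.
\]
It is a tensorial function of the jet of $g$. Hypotheses on $M$ are understood to hold at all normal jets.

\begin{lemma}\label{L:identities}
\leavevmode
\begin{enumerate}
\item[(i)] $T'K\zeta=(T')^*K\zeta=\cL_\zeta T$. In particular, $M$ is transverse.
\item[(ii)] $\partial^r_{p,h'}M(\xi)(k,h)=0$ for $k\in pV$.
\item[(iii)] If $r\geq3$, then $\partial^{r-1}_{p,h'}M(\xi)(p^2,h)=0$ at normal jets.
\item[(iv)] If $g$ has a nowhere vanishing Killing field, then $T'_g$ is self-adjoint.
\end{enumerate}
\end{lemma}

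\begin{proof}
Naturality says that $T'K\zeta=\cL_\zeta T$. By \eqref{eq:div}, $\int T^{ab}\cL_\zeta g_{ab}=0$ for compactly supported $\zeta$. Varying $g$ in this identity gives $(T')^*K\zeta=\cL_\zeta T$. As $\cL_\zeta T$ is of first order in $\zeta$, the symbol is transverse. Part (ii) follows, because its left side equals $\partial^r_{\xi,h}M(p)(k,h')$.

For (iii), contract \eqref{eq:div} with $p_a$ and apply $\partial^r_{p,h'}$. Since $[\partial^r_{p,h'},D_b]=p_b\,\partial^{r-1}_{p,h'}$, we obtain
\[
p_ap_b\,\partial^{r-1}_{p,h'}T^{ab}+D_b\big(p_a\partial^r_{p,h'}T^{ab}\big)+p_a\Gamma^a_{bc}\,\partial^r_{p,h'}T^{bc}=0 .
\]
The second term vanishes by transversality, and the third vanishes at normal jets. Now apply $\partial^r_{\xi,h}$.

Finally, by (i) the Helmholtz operator $H_g=T'_g-(T'_g)^*$ satisfies $H_g(\cL_\zeta g)=0$ for all $g$ and $\zeta$. Vary $g$ in the direction $k$ at a metric with $\cL_\zeta g=0$. This gives $H_g(\cL_\zeta k)=0$. Where $\zeta\ne0$, every symmetric tensor is locally of the form $\cL_\zeta k$, so $H_g=0$.
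\end{proof}

The next result lets us dispense with a Lagrangian in dimension four. The bound on degrees in its proof refines the polynomiality lemma of \cite[section 4]{AP}.

\begin{proposition}\label{P:symmetric}
If $m=4$ and $r=4$, then $M$ is symmetric.
\end{proposition}

\begin{proof}
Suppose that $H=M-M^t$ is not zero. At normal jets, $H$ is a polynomial in $g^{(2)},g^{(3)},g^{(4)}$. Among its nonzero components that are homogeneous in each of these three groups of variables, choose one of least total degree and call it $H^\circ$. Let it have degree $a$ in $g^{(3)}$ and $b$ in $g^{(4)}$. Since the weight is even, $a$ is even. Let $M^\circ$ be the corresponding component of $M$. As $H$ is a tensor and the total degree is least, $H^\circ$ is invariant under linearized changes of coordinates. In particular, it depends on $g^{(2)}$ only through the curvature tensor.

Polarize $M^\circ$ and $H^\circ$ by applying the operators $\partial^3_{p_j,e_j^2}$, $1\le j\le a$, and $\partial^4_{q_i,f_i^2}$, $1\le i\le b$. We keep the same names for the results. Then $H^\circ$ is transverse in each $e_j^2$ and each $f_i^2$. By Lemma~\ref{L:identities}(i)--(iii), the quadratic form $z\mapsto M^\circ(\xi)(z^2,h)$ descends to $V/\langle\xi,q_1,\dots,q_b\rangle$ and vanishes at each $z=p_j$. For generic covectors this form is not zero, so $b\le2$ and
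\[
a<\binom{4-b}{2}.
\]

On the other hand, by Lemma~\ref{L:identities}(iv), $H$ vanishes on the normal jets of metrics that are constant in some direction. These jets form a linear space, so $H^\circ$ also vanishes on them. Every curvature tensor occurs for such a metric, whatever the direction. Hence $H^\circ=0$ whenever the $p_j$ and $q_i$ lie in a hyperplane, and so $a+b\geq4$. The only remaining possibility is $b=0$, $a=4$, and then
\[
H^\circ=\det(p_1,p_2,p_3,p_4)\,B
\]
for a polynomial $B$. This polynomial is quadratic in each $p_j$ and transverse in $e_j^2$. By Lemma~\ref{L:transverse}, it depends on $p_j$ and $e_j$ only through the bivector $p_j\wedge e_j$.

Fix generic bivectors, and let $\pi_1,\dots,\pi_4$ be their planes. Take generic $z\in\pi_i$ and $z'\in\pi_j$ with $i\ne j$. Without changing the bivectors we can arrange that $p_i=z$, $p_j=z'$ and $\det(p_1,\dots,p_4)\ne0$. Then $M^\circ(z^2,z'^2)$ and $M^\circ(z'^2,z^2)$ both vanish, so $B(z^2,z'^2)=0$. In each of $z$ and $z'$, the expression $B(z^2,z'^2)$ is a quadratic form on the three-dimensional space $V/\xi$. Such a form is zero if it vanishes on three distinct planes. Applying this first to $z$ and then to $z'$ gives $B=0$, a contradiction.
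\end{proof}

\begin{proposition}\label{P:third}
Let $r=3$. If $M(\xi)$ vanishes on $\cP_\xi\times\cP_\xi$ for every real null $\xi$, then $M=0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:AP}, $T'$ is self-adjoint, so $M$ is skew. Let $p$ be timelike and put $M'=\partial^3_{p,h'}M$. By Lemma~\ref{L:identities}(ii), $M'(\xi)$ is a skew form on $S^2(V/p)\cong S^2(p^\perp)$, where $p^\perp$ is a Euclidean space of dimension $m-1\geq3$. Write $\xi=\xi_0p+\bar\xi$ with $\bar\xi\in p^\perp$. The coefficient of each positive power of $\xi_0$ in $M'$ is a skew transverse form of degree at most two in $\bar\xi$, so it vanishes by Lemma~\ref{L:transverse}. Thus $M'$ depends only on $\bar\xi$.

Given $\bar\xi\neq0$, choose $\xi_0$ so that $\xi$ is null. The hypothesis then shows that $M'$ vanishes on $\ker\tau\times\ker\tau$, where
\[
\tau(h)=|\bar\xi|^2\tr h-h(\bar\xi,\bar\xi),\qquad h\in S^2(p^\perp).
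\]
Indeed, $\ker\tau$ is the sum of $\cP_\xi$ and $\bar\xi\,p^\perp$. Therefore $\tau\wedge M'=0$. The coefficients of $\tau$ span all quadratic polynomials in $\bar\xi$, so they generate an ideal of codimension $m-1>2$. Hence $M'=\tau\wedge Z$, with $Z$ linear in $\bar\xi$. Since $M'$ and $\tau$ are transverse, so is $Z$, and Lemma~\ref{L:transverse} gives $Z=0$.

The timelike covectors form an open set, so $M$ is independent of $g^{(3)}$. At normal jets it is therefore a polynomial in $g^{(2)}$ alone. But its weight is odd, so $M=0$.
\end{proof}

\begin{proposition}\label{P:fourth}
Let $r=4$ and let $M$ be symmetric. If $m$ is odd, assume also that $T$ is locally variational. Suppose that $G^{-1}M$ is nilpotent on $\cS_\xi$ for every non-null $\xi$, and that $MG^{-1}M$ is polynomial in $\xi$. Then $M=0$.
\end{proposition}

\begin{proof}
\emph{Step 1. The form of the symbol.}
Fix a normal jet at which $M$ is not identically zero in $\xi$. For generic timelike $\xi$, the operator $N=G^{-1}M$ is nonzero, nilpotent and self-adjoint for a form of Lorentzian signature. The image of its last nonzero power is totally isotropic, so it is a null line $y$. The operator induced by $N$ on the definite space $y^\perp/y$ is nilpotent and self-adjoint, hence zero. It follows that $M$ is a symmetric product of linear forms,
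\[
M=YZ,\qquad G^{-1}(Y,Y)=G^{-1}(Y,Z)=0,
\]
where $Y$ spans $Gy$.

The line $y$ is rational in $\xi$, so we may take $Y$ to be polynomial with coprime coefficients. By Gauss's lemma $Z$ is polynomial too. Both forms are transverse, so by Lemma~\ref{L:transverse} both have degree two. Since
\[
MG^{-1}M=\tfrac14G^{-1}(Z,Z)\,Y^2,
\]
the function $G^{-1}(Z,Z)$ is a polynomial. By (G2), the absence of poles in $G^{-1}(Y,Y)$ and $G^{-1}(Z,Z)$ means that $Y$ and $Z$ vanish on $\cP_\xi$ for real null $\xi$. The linearized curvature tensors of these $(\xi,h)$ span the space of Weyl tensors, which is irreducible over $\mathbb R$. So $Y$ and $Z$ are linear functions of the linearized Einstein tensor:
\[
Y=G(\xi)a,\qquad Z=G(\xi)b,\qquad a,b\in\cS\ \text{independent of $\xi$}.
\]

By \eqref{eq:G}, the identity $G(\xi)(a,b)=0$ for all $\xi$ is equivalent to the matrix equation
\begin{equation}\label{eq:ab}
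ab+ba=(\tr a)\,b+(\tr b)\,a .
\end{equation}
Likewise $G(\xi)(a,a)=0$ gives $a\circ a=(\tr a)\,a$. If $\tr a\neq0$, then $a$ is a multiple of a projection of trace one. If $\tr a=0$, then the image of $a$ is totally isotropic. In both cases $a$ has rank one, and we may assume that $a=v^2$ with $v\in V$. If $v$ is not null, \eqref{eq:ab} shows that $b=vu$ for some $u\in V$.

In particular, at every normal jet
\begin{equation}\label{eq:c}
M(\xi)(k,h)=c\big(G(\xi)k,G(\xi)h\big)
\end{equation}
for a symmetric bilinear form $c$ on $\cS^*$ that is independent of $\xi$. The form $c$ is determined by $M$, because two generic elements of $\cS^*$ of rank one lie in the image of a common $G(\xi)$. So $c$ is a polynomial, tensorial function of the jet.

\emph{Step 2. The form $c$ depends only on the curvature tensor.}
Suppose that $c$ has order $s=3$ or $s=4$, and put $c'=\partial^s_{p,h'}c$. By Lemma~\ref{L:identities}(ii) and (iii), the element $c'(G(\xi)p^2,\cdot\,)$ of $\cS$ annihilates the image of $G(\xi)$, so it lies in $\xi V$. By (G3), $G(\xi)p^2$ does not change when a multiple of $p$ is added to $\xi$. Our element is therefore a quadratic polynomial divisible by infinitely many distinct linear forms, and it is zero.

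For non-null $p$, the tensors $G(\xi)p^2$ span the annihilator of $pV$, again by (G3). Thus $c'$ is a symmetric product of elements of $pV$:
\[
c'(Y,Y')=\kappa(Yp,Y'p)
\]
for a symmetric form $\kappa$. The map $\kappa\mapsto c'$ is quadratic in $p$ and injective for every complex $p\ne0$, so $\kappa$ is a polynomial of degree $s-2$ in $p$. It is also transverse in $h'$. If $s=3$, Lemma~\ref{L:transverse} gives $\kappa=0$.

If $s=4$, Lemma~\ref{L:identities}(ii) shows that $\kappa(Yp,Y'p)=0$ for $Y=G(\xi)(p\zeta)$ and for all $Y'$ in the image of $G(\xi)$. By (G3), this says that $\kappa(y,y')=0$ whenever $y\perp\xi,p$ and $y'\perp\xi$. A generic pair $y\perp p$, $y'$ satisfies these conditions for a suitable $\xi$. So $\kappa=\phi\,p^2$, where $\phi$ is transverse in $h'$ and of degree zero in $p$. Again $\kappa=0$. In both cases $c'=0$, contrary to the choice of $s$.

\emph{Step 3. Equivariance.}
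Suppose that $c\ne0$. The line spanned by $v$ was obtained from $M$ by linear algebra, so it is a rational, Lorentz equivariant function of the curvature tensor. Represent it by a polynomial covector $v$ with coprime components. This is unique up to a constant factor. Since the Lorentz algebra has no nonzero characters, $v$ is equivariant. If $m$ is even this is impossible, because $-1\in SO(m,\mathbb C)$ fixes every curvature tensor.

Let $m$ be odd. By the first main theorem of invariant theory, $v$ is a real combination of contractions of curvature tensors with one volume form. Up to a constant factor, the same expression is a real covector in Riemannian signature. So $|v|^2$ is not identically zero. Near a generic curvature tensor we therefore have $a=v^2$ and $b=vu$, with $u$ smooth.

Fix a generic $\xi$. Write $\langle\ ,\ \rangle=G(\xi)$ and $\partial_h=\partial^2_{\xi,h}$. We claim that
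\begin{equation}\label{eq:sym3}
\partial_{h_2}M(\xi)(h_0,h_1)=\partial_{h_1}M(\xi)(h_0,h_2).
\end{equation}
Since $T$ is locally variational, the trilinear expression $h_0\cdot T''(h_1,h_2)$ is symmetric modulo divergences. By Step 2 it has total order at most six. Its symbol of order six, at covectors $t_i\xi$ with $t_0+t_1+t_2=0$, has the form
\[
t_1^2t_2^2\,\big(t_1^2\,\partial_{h_2}M(h_0,h_1)+t_1t_2\,B+t_2^2\,\partial_{h_1}M(h_0,h_2)\big)
\]
with $B$ independent of the $t_i$. By symmetry it is also divisible by $t_0^2=(t_1+t_2)^2$, which proves \eqref{eq:sym3}.

Now let $\langle a,h\rangle=0$, and choose $h'$ with $\langle a,h'\rangle=1$. We show that $\partial_hv$ lies in the span of $v$ and $\xi$. There are two cases.
\begin{itemize}
\item Suppose that $b=\beta a$ identically, with $\beta\neq0$. For $\langle a,k\rangle=0$, equation \eqref{eq:sym3} gives
\[
\beta\langle\partial_ha,k\rangle=\partial_hM(k,h')=\partial_{h'}M(k,h)=0.
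\]
So $\partial_ha$ is proportional to $a$ in $\cS_\xi$.
\item Suppose that $u$ is not proportional to $v$. For $k$ orthogonal to $vV$, the same equation gives $\langle\partial_hb,k\rangle=0$. So $u\,\partial_hv=0$ in $S^2(V/\langle v,\xi\rangle)$, where $u\neq0$.
\end{itemize}
In either case the assertion follows.

Work now in $V/v$, which has dimension greater than two. We have shown that
\[
\xi\wedge\partial_hv=\langle a,h\rangle\,\theta(\xi)
\]
for some $2$-form $\theta$. The coefficients of $\langle a,\cdot\,\rangle$ are coprime, so $\theta$ is linear in $\xi$. As $\xi\wedge\theta=0$, the division property gives $\theta=\xi\wedge v_1$ with $v_1$ constant. Applying it again, we find that $\partial_hv-\langle a,h\rangle v_1=\phi\,\xi$, where $\phi$ is transverse in $h$ and linear in $\xi$. Thus $\phi=0$. The differential of $v$ therefore takes its values in the span of $v$ and $v_1$. But by equivariance its image contains $v^\perp$, which has dimension $m-1>2$. This contradiction shows that $c=0$.
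\end{proof}

\section{Proof of Theorems \ref{T:four} and \ref{T:all}}\label{S:proof}

We first check that an admissible Lovelock tensor has the stated properties. It is variational \cite{Lo}. Fix an index $i$, and let $X$ be the inclusion of the components $h_{ab}$ with $a,b\neq i$. The square matrix $(K,X)$ has determinant $\xi_i^m$, up to a factor independent of $\xi$. By Lemma~\ref{L:identities}(i), the operators $K^*AK$ and $X^*AX$ have order at most two, while $K^*AX$ and $X^*AK$ have order at most one. Hence
\[
\deg\det A\le m(m+1)-2m=m(m-1).
\]
Near the flat metric the symbol of $X^*AX$ is invertible. If also $\chi_U\ne0$, then $\det A=\chi_U\,\chi$, where $\xi_i^{2m}\chi$ is a polynomial. This holds for every $i$, so $\chi$ is a polynomial.

Conversely, let $T$ be admissible with no extra degrees of freedom. If $m\ge5$, assume (b) or (c). The cosmological term $T_0$ can be absorbed into $U$, so we take $T_0=0$. By Theorem~\ref{T:Lo}, it suffices to show that every $T_w$ has order at most two.

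Suppose not. Let $r_w$ be the order of $T_w$, and put
\[
\delta=\min\Big\{\frac{w-2}{r_w-2}\ :\ r_w\ge3\Big\}.
\]
The minimum is attained because $r_w\le\ell$, and it is a positive rational number. For $r\ge3$ and $w=2+\delta(r-2)$, the tensor $T_w$ has order at most $r$. Let $M_r$ be its symbol of order $r$, and put $M_r=0$ if $w$ is not an integer. Set
\begin{equation}\label{eq:P}
P(\xi)=G(\xi)+M_3(\xi)+M_4(\xi)+\cdots+M_\ell(\xi).
\end{equation}
By the choice of $\delta$, some $M_r$ is not identically zero.

For a symmetric form $\mu$ on $\cS$, let $\chi_\mu(\xi)$ be the determinant of the form $\mu(\xi\zeta,\xi\zeta')$ in $\zeta,\zeta'$.

\begin{lemma}\label{L:edge}
At every normal jet and for every symmetric form $\mu$ on $\cS$, the polynomial $\det(P(\xi)-\mu)$ has degree at most $2d$ in $\xi$. If (c) holds and $\chi_\mu$ is not identically zero, then its part of degree $2d$ is divisible by $\chi_\mu$.
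\end{lemma}

\begin{proof}
Let $g$ be a polynomial metric with the given jet at the origin, and put $g_t(x)=g(tx)$. For small $t>0$, the jets of $g_t$ near the origin lie in $\cN$. Any analytic metric $g_t$ solves \eqref{eq:coupled} for a medium with any prescribed Hessian $\mu_t$, namely
\[
U(x,\gamma)=T(g_t)\cdot(\gamma-g_t)+\tfrac12\mu_t(\gamma-g_t,\gamma-g_t).
\]
Take $\mu_t=t^{2-2\delta}\mu$ and use the coordinates $tx$. The operator \eqref{eq:A} then becomes $t^2$ times
\[
A_t=\sum_{w\ge2}t^{w-2}\,(T_w)'_g-t^{-2\delta}\mu .
\]

The coefficients of $A_t$ are meromorphic in the coordinates and in a root of $t$. They generate a countable differential field over $\mathbb Q$. For all small $t$ outside a countable set, fixing the value of $t$ is an embedding of this field. Hence \eqref{eq:dof}, and the divisibility in (c) when it is assumed, hold for $A_t$ with $t$ regarded as a parameter.

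By the definition of $\delta$, the part of lowest valuation of the matrix $A_t$ is $t^{-2\delta}\big(P(t^\delta\xi)-\mu\big)$. If its determinant vanishes, there is nothing to prove. Otherwise that determinant is $\det_\delta A_t$, and Lemma~\ref{L:newton} gives the bound on the degree.

Assume (c), and suppose that the degree is $2d$. By Lemma~\ref{L:newton}, the part of degree $2d$ is the leading term in $t$ of $\det A_t$. It is therefore divisible by the leading term of $\chi_U$. By Lemma~\ref{L:identities}(i), the latter is $\chi_\mu$, up to a factor independent of $\xi$. Finally, evaluate at the origin.
\end{proof}

Fix a normal jet and a non-null $\xi$, and split $\cS=\xi V\oplus\cS_\xi$. For a scalar $\lambda$, the form $P(\lambda\xi)$ is transverse, so it is a form on $\cS_\xi$. We denote it by
\[
P_\lambda=\lambda^2G+\lambda^3M_3+\lambda^4M_4+\cdots .
\]
Choose $\mu$ block diagonal, with an invertible first block. Lemma~\ref{L:edge} then shows that $\det(P_\lambda-\gamma)$ has degree at most $2d$ in $\lambda$ for every symmetric $\gamma$. Taking $\gamma=0$, we get
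\begin{equation}\label{eq:unimodular}
\det P_\lambda=\lambda^{2d}\det G .
\end{equation}
So $\Pi_\lambda=P_\lambda^{-1}$ is a Laurent polynomial in $\lambda$, and $\det(1-\gamma\Pi_\lambda)$ is bounded as $\lambda\to\infty$.

Scaling $\gamma$, we see that all the coefficients of the characteristic polynomial of $\gamma\Pi_\lambda$ are bounded. Suppose that $\Pi_\lambda$ had positive degree, with leading coefficient $\rho$. Then $\gamma\rho$ would be nilpotent for every symmetric $\gamma$. The equations $\tr\gamma\rho=0$ make $\rho$ skew, and a real skew nilpotent matrix is zero. Therefore
\begin{equation}\label{eq:Pi}
\Pi_\lambda=\lambda^{-2}G^{-1}+\lambda^{-1}\Pi_{-1}+\Pi_0 .
\end{equation}

Next we show that $M_3=0$. By Theorem~\ref{T:AP}, $M_3$ is skew. Let $\xi$ tend to a real null covector as $\lambda\to0$, in such a way that $|\xi|^2=y\lambda$ for a fixed $y\neq0$. Compare the leading terms on the two sides of \eqref{eq:unimodular}, using the splitting (G2). In an orthonormal basis of $\cP_\xi$, this gives
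\[
\det\big(y+M_3|_{\cP_\xi}\big)=y^{\dim\cP_\xi}
\]
at the null covector. The restriction of $M_3$ to $\cP_\xi$ is thus nilpotent. Being real and skew, it is zero. This holds at every normal jet, so $M_3=0$ by Proposition~\ref{P:third}.

It follows that $\Pi_{-1}=0$ and $\Pi_0=-G^{-1}M_4G^{-1}$. Inverting \eqref{eq:Pi}, we find
\begin{equation}\label{eq:series}
P_\lambda=\lambda^2\big(1-\lambda^2M_4G^{-1}\big)^{-1}G
=\lambda^2G+\lambda^4M_4+\lambda^6M_4G^{-1}M_4+\cdots .
\end{equation}
Since $P_\lambda$ is a polynomial in $\lambda$, the operator $G^{-1}M_4$ is nilpotent. Moreover $M_4G^{-1}M_4=M_6$ is a polynomial in $\xi$. If $m=4$, then $M_4$ is symmetric by Proposition~\ref{P:symmetric}. Under (b) it is symmetric because each $T_w$ is locally variational. In both cases Proposition~\ref{P:fourth} gives $M_4=0$.

It remains to prove that $M_4=0$ under (c). Consider the linear space of symmetric forms $\mu$ with $\mu(\xi^2,\xi V)=0$. They all satisfy $\chi_\mu(\xi)=0$. Those for which $\chi_\mu$ is not identically zero are dense, as a semidefinite form with kernel spanned by $\xi^2$ shows. By Lemma~\ref{L:edge}, the coefficient of $\lambda^{2d}$ in $\det(P(\lambda\xi)-\mu)$ therefore vanishes for all $\mu$ in this space.

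Take $\xi^2$ as the first basis vector of $\xi V$, and let
\[
\mu=\begin{pmatrix}\alpha&\beta^t\\ \beta&\gamma\end{pmatrix},\qquad
\alpha=\diag(0,1,\dots,1),\qquad \beta=(z,0,\dots,0),
\]
where the column $z$ is arbitrary and $\gamma$ is small. By \eqref{eq:unimodular} and \eqref{eq:Pi}, the coefficient in question is
\[
\pm\det G\,\det(1-\gamma\Pi_0)\;z^t\,\Pi_0(1-\gamma\Pi_0)^{-1}z .
\]
So $\Pi_0+\Pi_0\gamma\Pi_0+\cdots$ is skew for all small symmetric $\gamma$. Then $\Pi_0$ is skew, and $\Pi_0\gamma\Pi_0$ is both skew and symmetric. Hence $\Pi_0=0$, and $M_4=0$.

In every case, \eqref{eq:series} now shows that all the $M_r$ vanish at every normal jet. This contradicts the choice of $\delta$. So each $T_w$ has order at most two, and $T$ is a Lovelock tensor. When $m=4$, only $l=0$ and $l=1$ occur in \eqref{eq:lovelock}. This proves both theorems.\qed

\section{Discussion}\label{S:disc}

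We have shown that in dimension four the Einstein equations are the only admissible equations, of any order, that can be coupled to scalar matter without gaining degrees of freedom. The hypothesis enters only through Lemma~\ref{L:edge}. The degree bound in that lemma is a polynomial condition on $\mu$, so it is enough to test media whose Hessians fill an open cone.

In dimensions $m\geq5$ we have not removed the second condition in (b) or (c). Under (b) it is used for a single polynomial tensor of fourth order. It can therefore be dropped in any dimension in which natural divergence-free tensors of fourth order are locally variational, a question raised in \cite{AP}.

The proof uses Lorentzian signature through the positivity in (G2). The assumption on orientation in odd dimensions excludes, among other terms, the generalized Cotton tensors of \cite{AP}. It would be of interest to remove both restrictions. The theorems do not apply to theories with auxiliary fields in which derivatives of the stress tensor enter the equations \cite{PSV}, since these are not of the form \eqref{eq:coupled}.

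Finally, one may ask the same question for a metric combined with a scalar or a Yang--Mills field. For a scalar field, the degenerate theories of \cite{LN,DG} suggest that the analogues of conditions (b) and (c) are no longer equivalent.

\end{document}
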